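\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\Ps{\mathsf{H}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\Hh{\mathcal{H}}
\def\Rf{\mathcal{R}}
\def\kk{\Bbbk}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\VV{\mathbb{V}}
\def\bu{\mathbf{u}}
\def\bz{\mathbf{z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Markov traces on algebras of braids and ties]{Markov traces on the algebras of braids and ties of all Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aicardi and Juyumaya found a Markov trace on the algebra of braids and ties of the symmetric group. We prove that Marin's algebra of braids and ties of an arbitrary Coxeter system has a Markov trace, over every commutative ring and for all values of the parameters, equal or not. The trace is multiplicative on parabolic subalgebras with disjoint sets of generators. For invertible parameters it is unique exactly in type $A$. It comes from a relative trace with values in the algebra of ties, which also gives an existence criterion for a much larger class of algebras of braids and ties.
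\end{abstract}

\maketitle

\section{Introduction}

The algebra of braids and ties $\E_n(u)$, or bt--algebra, extends the Hecke algebra of the symmetric group by idempotents $E_i$, the ties, which enter the quadratic relation of the braid generators $T_i$. Using the basis of S. Ryom--Hansen \cite{RH}, F. Aicardi and J. Juyumaya proved that it has a Markov trace with two parameters $\A$ and $\B$ \cite[Theorem 3]{AJ}. From it they obtained a three--variable extension of the Homflypt polynomial.

\smallbreak

The algebra has since been carried beyond type $A$. I. Marin \cite{Ma} attached a bt--algebra, denoted here $\E_W$, to every Coxeter system $(W,S)$. M. Flores \cite{Fl} defined a different algebra in type $B$ and built a Markov trace on it. R. Fasano, D. Fiorenza and P. Papi \cite{FFP} obtained these algebras and new ones from a single construction, whose input is a commutative monoid of ties. As far as we know, the existence of a Markov trace on $\E_W$ has not been established outside type $A$. The proofs in \cite{AJ,Fl} remove one strand at a time from a normal form, and this is special to the classical series.

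\smallbreak

More is known when there are no ties. After Ocneanu's trace \cite{Jo} and the traces of M. Geck and S. Lambropoulou in type $B$ \cite{GL}, Y. Gomi \cite{Go} constructed Markov traces on the Hecke algebras of finite Coxeter groups. M. Khovanov \cite{Kh} recovered Ocneanu's trace from the Hochschild homology of Soergel bimodules. T. Lasy \cite{La} proved that this procedure gives a Markov trace for every Coxeter system of finite rank, with equal parameters and over a field of rational functions; see also \cite{Ro,WW}.

\smallbreak

The main result of this paper, Theorem \ref{main}, removes every restriction from the theorem of Aicardi and Juyumaya. For every Coxeter system, every commutative ring, and all parameters $u_s,\A_s,\B_s$ constant on conjugacy classes, the algebra $\E_W$ has a trace $\rho$ such that
$$
\rho(1)=1,\qquad \rho(T_s)=\rho(E_sT_s)=\A_s,\qquad \rho(E_s)=\B_s,\qquad \rho(XY)=\rho(X)\rho(Y),
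$$
the last equality holding whenever $X$ and $Y$ involve disjoint sets of simple reflections. The Markov rules are the case in which $Y$ involves only one. When the $u_s$ and $\B_s$ are invertible, we show that the Markov trace is unique if and only if $(W,S)$ is of type $A$ (Theorem \ref{unique}). We also treat arbitrary algebras of ties, including those given by the monoids of \cite{FFP}. For invertible $\B_s$, a linear form on the ties extends to a Markov trace if and only if it is $W$--invariant and obeys the Markov rule for ties (Theorem \ref{criterion}).

\smallbreak

We replace the tower of relative traces of \cite{AJ} by one relative trace, which removes all the crossings and keeps the ties. Its construction treats a tied crossing as a Hecke generator and an untied crossing as an element of $W$. This idea underlies the isomorphism theorems of \cite{JP,ER} and the monodromic Hecke categories of \cite{LY}. It leads to Hecke generators attached to all the reflections, whose bimodules were studied in type $A_2$ in \cite{GT}, and we evaluate their products by Khovanov's procedure. The properties that we have to add to \cite{Kh,La} are a product formula, a bound on degrees and the integrality of the values. The last two are what permit arbitrary rings and parameters. The proof of integrality uses a second differential, in the spirit of J. Rasmussen \cite{Ra}.

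\smallbreak

Section \ref{notation} fixes the notation and states the results that we quote. Section \ref{algebra} defines the algebras and maps them to a crossed product. Section \ref{markov} contains the construction of the traces and the study of uniqueness. In Section \ref{applications} we derive invariants for Artin groups and compare our traces with the known ones. Section \ref{comments} comments on the limits of the results.

\section{Notations and background}\label{notation}

\subsection{}
Throughout, $\kk$ is a nonzero commutative ring and $(W,S)$ is a Coxeter system; neither $W$ nor $S$ is assumed finite. We refer to \cite{Hu} for the basic theory. The order of $ss'$ is $m(s,s')$, and $\Rf$ is the set of reflections, that is, of conjugates of elements of $S$. For $I\subseteq S$ we put $W_I=\langle I\rangle$ and $\Rf_I=\Rf\cap W_I$. Recall that $W_I\cap W_J=W_{I\cap J}$.

By a \emph{reflection subgroup} we mean a subgroup generated by finitely many reflections. We use the following result of M. Dyer \cite[Corollary 3.11]{Dy}: if $G$ is generated by $X\subseteq\Rf$, then every element of $G\cap\Rf$ is conjugate in $G$ to an element of $X$.

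A \emph{parameter} is a family $(x_s)_{s\in S}$ in $\kk$ with $x_s=x_{s'}$ whenever $s$ and $s'$ are conjugate in $W$.

\subsection{}\label{colours}
A \emph{colouring} is a map $s\mapsto c(s)$ on $S$ which takes equal values on conjugate elements. It extends to $\Rf$ by conjugation. When parameters are given, we fix a colouring such that they depend only on the colour. For equal parameters one colour is enough.

Let $\VV$ be the complex vector space with basis $(\alpha_s)_{s\in S}$ and symmetric bilinear form
$$
(\alpha_s,\alpha_{s'})=\begin{cases}-2\cos(\pi/m(s,s'))&\text{if } c(s)=c(s'),\\ 0&\text{otherwise.}\end{cases}
$$
It is the orthogonal sum of the geometric representations $\VV_c$ of the parabolic subgroups defined by the colours. If $c(s)\ne c(s')$, then $m(s,s')$ is even or infinite. Hence $s(v)=v-(v,\alpha_s)\alpha_s$ defines an isometric action of $W$ on $\VV$. A reflection $t=wsw^{-1}$ acts as the reflection along $\alpha_t:=w(\alpha_s)\in\VV_{c(t)}$, a vector determined by $t$ up to sign.

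For a reflection subgroup $G$, let $\rk_c(G)$ be the dimension of the span of the $\alpha_t$ with $t\in G\cap\Rf$ of colour $c$. This number is invariant under conjugation. By Dyer's result, it is enough to let $t$ run over the elements of colour $c$ in a generating set of reflections. For the same reason, $\alpha_t$ lies in the span of $\{\alpha_s\,;\,s\in I\}$ when $t\in\Rf_I$. Therefore
\begin{equation}\label{rank}
\rk_c\langle G,G'\rangle=\rk_c(G)+\rk_c(G')\qquad(G\subseteq W_I,\ G'\subseteq W_J,\ I\cap J=\emptyset).
\end{equation}

\subsection{}\label{soergel}
In a complex vector space with a symmetric bilinear form, we call \emph{root} any vector $\alpha$ with $(\alpha,\alpha)=2$, and we put $t_\alpha(v)=v-(v,\alpha)\alpha$.

Let $V$ be such a space, finite--dimensional and nondegenerate. Let $R=\Sym(V)$, with $V$ in degree one. The form identifies $R$ with the ring of polynomial functions on $V$. Let $K(V)$ be the split Grothendieck ring of the graded $R$--bimodules which are finitely generated on each side. It is a $\Z[u]$--algebra, where $u$ raises degrees by one. For a root $\alpha$ we put $M_\alpha=R\otimes_{R^{t_\alpha}}R$. This bimodule is free of rank two on each side.

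We need W. Soergel's theorem \cite[Theorem 1.10]{So} only for finite groups of rank at most two. It says the following. Suppose that a Coxeter group acts faithfully on $V$, and that its reflections are exactly its elements whose fixed space is a hyperplane. Then the classes $[R\otimes_{R^\sigma}R]-1$, with $\sigma$ a Coxeter generator, satisfy in $K(V)$ the braid relations and the equation $x^2=u+(u-1)x$.

\subsection{}
Let $M$ be a module over a commutative $\C$--algebra $Q$, and let $f:U\to Q$ be a linear map. We write $\partial_f$ for the Koszul differential on $\bigwedge U\otimes M$, given by contraction with $f$. For $v\in U$ and a second map $g$,
\begin{equation}\label{koszul}
\partial_f\partial_g+\partial_g\partial_f=0,\qquad \partial_f\circ(v\wedge)+(v\wedge)\circ\partial_f=f(v).
\end{equation}
Suppose that $Q$ and $M$ are graded and that $f$ has values of degree one. Let $H_{i,j}$ be the homology at $\bigwedge^iU\otimes M_j$. We call $\sum\dim H_{i,j}\,y^iu^j$ the \emph{series} of the complex.

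For $v\in R$, put $v^{\rm L}=v\otimes1$ and $v^{\rm R}=1\otimes v$. The Hochschild homology $HH(M)$ of an $R$--bimodule $M$ is the homology of $\bigwedge V\otimes M$ for the differential $d$ associated with $v\mapsto v^{\rm L}-v^{\rm R}$. Its series $\Ps(M)$ defines a $\Z[u]$--linear function on $K(V)$, and
$$
\Ps(R)=\Big(\frac{1+y}{1-u}\Big)^{\dim V}.
$$
If $M$ and $M'$ are free on each side, then
\begin{equation}\label{cyclic}
\Ps(M\otimes_RM')=\Ps(M'\otimes_RM),
\end{equation}
because both homologies are ${\rm Tor}^{R\otimes R}(M,M'^{\,\rm op})$; see \cite{Kh,Ro}.

\section{The algebras of braids and ties}\label{algebra}

\subsection{}
We work with a general algebra of ties, since this makes the proofs no longer.

\begin{definition}
An \emph{algebra of ties} is a commutative $\kk$--algebra $\T$, with an action of $W$ by algebra automorphisms and with idempotents $E_t$ ($t\in\Rf$), such that
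\begin{equation}\label{ties}
w(E_t)=E_{wtw^{-1}},\qquad E_t\,t(x)=E_t\,x\qquad(w\in W,\ t\in\Rf,\ x\in\T).
\end{equation}
Given a parameter $(u_s)$, the \emph{bt--algebra} $\E(\T)$ is the $\kk$--algebra generated by $\T$ and by elements $T_s$ ($s\in S$), subject to the braid relations of $(W,S)$ among the $T_s$ and to
\begin{equation}\label{relations}
T_s\,x=s(x)\,T_s\quad(x\in\T),\qquad T_s^2=1+(u_s-1)E_s(1+T_s).
\end{equation}
\end{definition}

For $I\subseteq S$, let $\T_I$ be the subalgebra of $\T$ generated by the $E_t$ with $t\in\Rf_I$. Let $\E_I$ be the subalgebra of $\E(\T)$ generated by $\T_I$ and the $T_s$ with $s\in I$. As usual, $T_w$ is defined by a reduced expression of $w$. By (\ref{relations}), the elements $xT_w$ with $x\in\T_I$ and $w\in W_I$ span $\E_I$, and $\T\E_I$ is a subalgebra.

\begin{example}\label{marin}
Let $\T_W$ be the free $\kk$--module on symbols $E_G$, one for each reflection subgroup $G$, with $E_GE_{G'}=E_{\langle G,G'\rangle}$. Let $W$ act by conjugation and put $E_t=E_{\langle t\rangle}$. This is an algebra of ties, and
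$$
\E_W:=\E(\T_W)
$$
is the algebra $\mathcal C_W$ of \cite[Section 3.1]{Ma}. For the symmetric group $S_n$, the reflection subgroups correspond to the set--partitions and $\E_W=\E_n(u)$.
\end{example}

\begin{example}
The monoid algebra of any Marin--Iwahori--Hecke monoid of \cite[Section 2]{FFP} is an algebra of ties. Then $\E(\T)$ is the algebra attached there to that monoid, up to the sign of the braid generators. For $\T=\kk$ and $E_t=1$ we get the Hecke algebra of $W$.
\end{example}

\begin{definition}\label{defmarkov}
Let $(\A_s)$ and $(\B_s)$ be parameters. A \emph{Markov trace} on $\E(\T)$ is a linear map $\rho:\E(\T)\to\kk$ such that
\begin{enumerate}
\item[(i)] $\rho(1)=1$;
\item[(ii)] $\rho(XY)=\rho(YX)$ for all $X,Y$;
\item[(iii)] $\rho(XT_s)=\rho(XE_sT_s)=\A_s\,\rho(X)$ for $s\in S$ and $X\in\E_{S\setminus s}$;
\item[(iv)] $\rho(XE_s)=\B_s\,\rho(X)$ for $s\in S$ and $X\in\E_{S\setminus s}$.
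\end{enumerate}
\end{definition}

These are the rules of \cite[Theorem 3]{AJ}, imposed at every vertex of the Coxeter graph, as is done in \cite{Go} for Hecke algebras. If the $u_s$ are invertible, the rules force $\A_s$ and $\B_s$ to be constant on conjugacy classes, since the corresponding $T_s$, and the corresponding $E_s$, are then conjugate.

\subsection{}
Let $\bu=(u_c)$ be indeterminates, one for each colour. Let $\Hh$ be the $\Z[\bu]$--algebra with one generator $h_t$ for \emph{each reflection} $t$, and with relations
\begin{equation}\label{Hrel}
h_t^2=u_{c(t)}+(u_{c(t)}-1)h_t,\qquad
\underbrace{h_th_{t'}h_t\cdots}_{k}=\underbrace{h_{t'}h_th_{t'}\cdots}_{k}\quad\text{if $tt'$ has order $k<\infty$}.
\end{equation}
The group $W$ acts on $\Hh$ by $w(h_t)=h_{wtw^{-1}}$. We put $b_t=1+h_t$, and we denote by $\Hh_I$ the subalgebra generated by the $h_t$ with $t\in\Rf_I$.

Regard $\kk$ as a $\Z[\bu]$--algebra through $u_{c(s)}\mapsto u_s$, and form the crossed product
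$$
\mathcal A=(\T\otimes_{\Z[\bu]}\Hh)\rtimes W=\bigoplus_{w\in W}(\T\otimes\Hh)\,w
$$
for the diagonal action of $W$.

\begin{proposition}\label{Phi}
There is a homomorphism $\Phi:\E(\T)\to\mathcal A$ with $\Phi(x)=x$ for $x\in\T$ and
$$
\Phi(T_s)=E_sh_s+(1-E_s)s.
$$
\end{proposition}

\begin{proof}
For $t\in\Rf$ put $\gamma_t=h_tt$ and $\Gamma_t=1-E_t+E_t\gamma_t$. The proposed image of $T_s$ is $g_s=\Gamma_ss$. By (\ref{ties}), $\Gamma_t$ commutes with $\T$, so $g_sx=s(x)g_s$. Since $E_s$ commutes with $h_s$ and with $s$,
$$
g_s^2=E_sh_s^2+1-E_s=1+(u_s-1)E_s(1+h_s)=1+(u_s-1)E_s(1+g_s).
$$

For the braid relations we use the following identity. If $(y_t)$ is a family in $\mathcal A$ with $wy_tw^{-1}=y_{wtw^{-1}}$, and $p,p'\in\Rf$, then
\begin{equation}\label{move}
\underbrace{(y_pp)(y_{p'}p')(y_pp)\cdots}_{k}=y_p\,y_{(pp')p}\cdots y_{(pp')^{k-1}p}\ \underbrace{pp'p\cdots}_{k}.
\end{equation}
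Let $s\ne s'$ with $m=m(s,s')<\infty$. Put $r_j=(ss')^{j-1}s$ for $j\in\Z$. Then $r_j$ depends only on $j$ modulo $m$, and $r_1=s$, $r_m=s'$, $r_ir_jr_i=r_{2i-j}$. By (\ref{move}) for $y=\Gamma$, the braid relation between $g_s$ and $g_{s'}$ is equivalent to
\begin{equation}\label{YB}
\Gamma_{r_1}\Gamma_{r_2}\cdots\Gamma_{r_m}=\Gamma_{r_m}\cdots\Gamma_{r_2}\Gamma_{r_1}.
\end{equation}

For $X\subseteq\{r_1,\dots,r_m\}$ put $\varepsilon_X=\prod_{r_j\in X}E_{r_j}\prod_{r_j\notin X}(1-E_{r_j})$. These idempotents add up to $1$ and commute with the $\Gamma_t$. Moreover, $\varepsilon_X\Gamma_{r_j}$ equals $\varepsilon_X\gamma_{r_j}$ if $r_j\in X$, and $\varepsilon_X$ otherwise. So it suffices to show, when $\varepsilon_X\neq0$, that the product of the $\gamma_{r_j}$ with $r_j\in X$ is the same for increasing and for decreasing $j$. We may assume that $k=|X|\ge2$.

By (\ref{ties}) we have $E_tE_{t'}=E_tE_{tt't}$. As $\varepsilon_X\ne0$, the set $\{j\in\Z\,;\,r_j\in X\}$ is therefore stable under $(i,j)\mapsto 2i-j$. Hence it is an arithmetic progression, and
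$$
X=\{r_a,r_{a+e},\dots,r_{a+(k-1)e}\},\qquad ke=m,\quad 1\le a\le e.
$$
Take $p=r_a$ and $p'=r_{a+(k-1)e}$. Then $pp'=(ss')^e$ has order $k$, and
$$
(pp')^ip=r_{a+ie},\qquad (p'p)^ip'=r_{a+(k-1-i)e}.
$$
Since $\gamma_tt=h_t$, formula (\ref{move}) for $y=\gamma$ shows that the increasing and the decreasing products are
$$
(h_ph_{p'}h_p\cdots)(pp'p\cdots)^{-1}\quad\text{and}\quad(h_{p'}h_ph_{p'}\cdots)(p'pp'\cdots)^{-1},
$$
with $k$ factors in each bracket. They are equal by (\ref{Hrel}).
\end{proof}

\section{Markov trace}\label{markov}

We first construct a trace on $\Hh$. Through $\Phi$ it gives a relative trace from $\E(\T)$ to $\T$. The Markov traces are obtained by composing this map with linear forms on $\T$.

\subsection{}
Let $\bz=(z_c)$ be new indeterminates.

\begin{theorem}\label{tau}
There is a $\Z[\bu]$--linear map $\tau:\Hh\to\Z[\bu,\bz]$ such that:
\begin{enumerate}
\item[(i)] $\tau(1)=1$ and $\tau(h_t)=z_{c(t)}$;
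\item[(ii)] $\tau(XY)=\tau(YX)$ and $\tau(w(X))=\tau(X)$ for $X,Y\in\Hh$ and $w\in W$;
\item[(iii)] $\tau(XY)=\tau(X)\tau(Y)$ for $X\in\Hh_I$, $Y\in\Hh_J$ and $I\cap J=\emptyset$;
\item[(iv)] if $t_1,\dots,t_r$ lie in a reflection subgroup $G$, then $\tau(b_{t_1}\cdots b_{t_r})$ has degree at most $\rk_c(G)$ in $z_c$.
\end{enumerate}
\end{theorem}

The proof rests on four lemmas. In them, $\alpha_1,\dots,\alpha_r$ are roots in any complex vector space with a symmetric bilinear form, and
$$
z=\frac{(u-1)y}{1+y},\qquad\text{so that}\qquad \frac{y}{1+y}=\frac z{u-1},\quad \frac1{1+y}=\frac{u-1-z}{u-1}.
$$
Let $U$ be a finite--dimensional subspace containing the $\alpha_j$. With new variables $a_j$ of degree one, put
$$
Q_U=\Sym(U)[a_1,\dots,a_r]/(q_1,\dots,q_r),\qquad q_j=a_j\Big(a_j-\alpha_j+\sum_{i<j}(\alpha_i,\alpha_j)a_i\Big).
$$
Let $C_U$ be the Koszul complex $\bigwedge U^*\otimes Q_U$ of the map $\lambda\mapsto\sum_j\lambda(\alpha_j)a_j$, and let $\Ps(C_U)$ be its series. The space $U$ embeds isometrically in a finite--dimensional nondegenerate space, for instance in $U\oplus U^*$.

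\begin{lemma}\label{model}
Let $U\subseteq V$ be any such embedding and let $M=M_{\alpha_1}\otimes_R\cdots\otimes_RM_{\alpha_r}$. Then
\begin{equation}\label{P}
\frac{\Ps(M)}{\Ps(R)}=\Ps(C_U)\Big(\frac{1-u}{1+y}\Big)^{\dim U}.
\end{equation}
This common value, denoted $P(\alpha_1,\dots,\alpha_r)$, depends neither on $U$ nor on $V$. It is unchanged by isometries, by changes of sign of the roots and by cyclic permutations. Moreover, $P(\emptyset)=1$ and $P(\alpha)=1+z$.
\end{lemma}

\begin{proof}
We have $R^{t_\alpha}=\Sym(\alpha^\perp)[\alpha^2]$. Setting $a=(\alpha^{\rm L}-\alpha^{\rm R})/2$, we get
\begin{equation}\label{rankone}
M_\alpha=R[a]/(a(a-\alpha)),\qquad v^{\rm L}=v,\quad v^{\rm R}=v-(v,\alpha)a\quad(v\in V).
\end{equation}
By iteration, $M=Q_V$ and $v^{\rm L}-v^{\rm R}=\sum_j(v,\alpha_j)a_j$. The map $V\to U^*$ given by the form is onto, with kernel $U^\perp$. So, if $U'$ is a complement of $U$ in $V$, the complex $\bigwedge V\otimes M$ is the tensor product of $C_U$ and of $\bigwedge U^\perp\otimes\Sym(U')$, the latter with zero differential. This proves (\ref{P}).

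The left side of (\ref{P}) does not involve $U$ or the signs of the roots, and it is cyclically invariant by (\ref{cyclic}). The right side, with $U$ the span of the roots, does not involve $V$ and is invariant under isometries.

Finally, for $r=1$ and $U=\C\alpha$, the complex $C_U$ is the multiplication by $a$ on $\C[\alpha,a]/(a(a-\alpha))$. Its cokernel is $\C[\alpha]$ and its kernel is $(a-\alpha)\C[\alpha]$. Hence $P(\alpha)=(1+uy)/(1+y)=1+z$.
\end{proof}

Consider the free $\Z[u]$--algebra on symbols $b_\alpha$, one for each root. Extend $P$ linearly to it, by $P(b_{\alpha_1}\cdots b_{\alpha_r})=P(\alpha_1,\dots,\alpha_r)$, and put $h_\alpha=b_\alpha-1$.

\begin{lemma}\label{hecke}
The map $P$ vanishes on the two--sided ideal generated by the elements $h_\alpha^2-u-(u-1)h_\alpha$, and by the differences $h_\alpha h_\beta\cdots-h_\beta h_\alpha\cdots$ of alternating products of length $k$, where $(t_\alpha t_\beta)^k$ is the identity on $\C\alpha+\C\beta$.
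\end{lemma}

\begin{proof}
An element of the ideal is written with finitely many roots, and we place them in a space $V$ as above. It is enough to check the relations in $K(V)$, with $b_\alpha=[M_\alpha]$. The quadratic relation is Soergel's theorem in rank one. The braid relation is trivial if $\beta=\pm\alpha$.

Otherwise $\C\alpha+\C\beta$ is a plane. It is nondegenerate, because for $(\alpha,\beta)=\pm2$ the element $t_\alpha t_\beta$ acts on it as a nontrivial unipotent. Thus $t_\alpha$ and $t_\beta$ fix a complement of the plane, and they generate a dihedral subgroup of ${\rm GL}(V)$ of order $2k'$, where $k'$ divides $k$. Its nontrivial rotations have fixed spaces of codimension two. So Soergel's theorem gives the braid relation of length $k'$, which implies that of length $k$.
\end{proof}

\begin{lemma}\label{product}
If the spans of $\alpha_1,\dots,\alpha_r$ and of $\beta_1,\dots,\beta_l$ meet only in $0$, then
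$$
P(\alpha_1,\dots,\alpha_r,\beta_1,\dots,\beta_l)=P(\alpha_1,\dots,\alpha_r)\,P(\beta_1,\dots,\beta_l).
$$
\end{lemma}

\begin{proof}
Call the spans $U_1$ and $U_2$; they need not be orthogonal. Take $U=U_1\oplus U_2$, and denote by $a'_j$ the variable attached to $\beta_j$. The corresponding relation of $Q_U$ is
$$
a'_j\Big(a'_j-\beta_j+\sum_{i=1}^r(\alpha_i,\beta_j)a_i+\sum_{i<j}(\beta_i,\beta_j)a'_i\Big).
$$
Apply the graded automorphism of $\Sym(U)[a,a']$ which fixes $U_1$ and all the $a_i,a'_j$, and sends $v\in U_2$ to $v+\sum_i(\alpha_i,v)a_i$. It deletes the first sum from this relation. It changes neither $q_1,\dots,q_r$ nor the Koszul differential. Since $U^*=U_1^*\oplus U_2^*$, it identifies $C_U$ with the tensor product over $\C$ of the complexes $C_{U_1}$ and $C_{U_2}$ of the two sequences. The K\"unneth formula concludes the proof.
\end{proof}

\begin{lemma}\label{integral}
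We have $P(\alpha_1,\dots,\alpha_r)\in\Z[u,z]$. Its degree in $z$ is at most the dimension $k$ of the span of the roots.
\end{lemma}

\begin{proof}
Take for $U$ the span of the roots, and let $V$ and $M$ be as in Lemma \ref{model}. The homology groups of $C_U$ are finitely generated $\Sym(U)$--modules, concentrated in nonnegative degrees. So $\Ps(C_U)=(1-u)^{-k}\sum_{i=0}^kn_i(u)y^i$ with $n_i\in\Z[u]$. Hence
\begin{equation}\label{pole}
P=\sum_{i=0}^k\frac{n_i(u)\,y^i}{(1+y)^k}=\frac1{(u-1)^k}\sum_{i=0}^kn_i(u)\,z^i(u-1-z)^{k-i}.
\end{equation}
This gives the bound on the degree. To remove the denominator we use the following claim.

\smallbreak
\noindent{\bf Claim.} \emph{For every $N\ge1$, the substitution $y=-u^N$ turns $\Ps(M)$ into a polynomial in $u$.}
\smallbreak

Assume the Claim and put $[N]=1+u+\dots+u^{N-1}$. The substitution sends $z$ to $u^N/[N]$ and $\Ps(R)$ to $[N]^{\dim V}$. So it turns $P$ into a rational function without pole at $u=1$. By (\ref{pole}), we can write $P=F/(u-1)^l$ with $F\in\Z[u,z]$ and $l\ge0$ minimal. If $l>0$, then $F(1,1/N)=0$ for all $N$. Thus $F(1,z)=0$ and $u-1$ divides $F$ in $\Z[u,z]$, against minimality. Hence $l=0$.

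We prove the Claim in three steps.

\smallbreak
\noindent{\bf Step 1: a second differential.}
Let $\Omega\subset{\rm GL}(V)$ be the finite set of products of subwords of $t_{\alpha_1}\cdots t_{\alpha_r}$. Let $\mathcal Z$ be the finite set of nonzero subspaces which are intersections of fixed spaces of elements of $\Omega$. Let $R_N$ be the component of degree $N$ of $R$. There is a linear map $\xi:V\to R_N$ such that
\begin{equation}\label{generic}
\text{for all $Z\in\mathcal Z$ and $x\in Z\setminus\{0\}$, some $v\in Z$ satisfies $\xi(v)(x)\neq0$.}
\end{equation}
Indeed, fix $Z$ and a basis $v_1,\dots,v_e$ of it. The condition on $Z$ says that the resultant of the $e$ forms $\xi(v_i)|_Z$ is not zero. This resultant is a polynomial function of $\xi$. It does not vanish when the forms are the $N$--th powers of a system of coordinates on $Z$. So a general $\xi$ works for all $Z$.

Let $\partial$ be the Koszul differential on $\bigwedge V\otimes M$ associated with $v\mapsto\xi(v)^{\rm L}$. By (\ref{koszul}) it anticommutes with $d$, so it induces a differential on $HH(M)$. Let $H'$ be its homology. Again by (\ref{koszul}), the left and right actions of $R$ on $HH(M)$ agree. Thus $H'$ is a finitely generated $R$--module.

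\smallbreak
\noindent{\bf Step 2: $H'$ is finite--dimensional.}
For $w\in\Omega$, let $R(w)$ be the bimodule $R$ on which $v^{\rm L}$ acts as $v$ and $v^{\rm R}$ acts as $w(v)$. In (\ref{rankone}), the substitutions $a\mapsto0$ and $a\mapsto\alpha$ embed $M_\alpha$ in $R\oplus R(t_\alpha)$. All these bimodules are free on each side. Hence $M$ embeds in a direct sum of bimodules $R(w)$ with $w\in\Omega$.

Fix $x\in V\setminus\{0\}$. Let $Z$ be the common fixed space of those $w\in\Omega$ which fix $x$. Then $x\in Z$, and we choose $v\in Z$ as in (\ref{generic}). If $wx=x$, then $v^{\rm L}-v^{\rm R}$ kills $R(w)$. If $wx\neq x$, there is $f_w\in V$ with $(w(f_w)-f_w,x)\ne0$, because the form is invariant and nondegenerate; and $w(f_w)^{\rm L}-f_w^{\rm R}$ kills $R(w)$. Put
$$
\varphi=\prod_{w\in\Omega,\ wx\ne x}\big(w(f_w)^{\rm L}-f_w^{\rm R}\big)\in R\otimes R.
$$
Then $\varphi\,(v^{\rm L}-v^{\rm R})$ kills $M$. The image $\bar\varphi\in R$ of $\varphi$ under multiplication does not vanish at $x$.

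By (\ref{koszul}), the operator $\theta=\varphi\,(v\wedge)$ on $\bigwedge V\otimes M$ satisfies
$$
d\theta+\theta d=0,\qquad \partial\theta+\theta\partial=\varphi\,\xi(v)^{\rm L}.
$$
The first equation shows that $\theta$ acts on $HH(M)$. The second then shows that $\bar\varphi\,\xi(v)$ kills $H'$. This polynomial does not vanish at $x$. As $x$ was arbitrary, the support of $H'$ is contained in $\{0\}$, and so $H'$ is finite--dimensional.

\smallbreak
\noindent{\bf Step 3: Euler characteristics.}
The differential $\partial$ maps $HH_{i,j}(M)$ to $HH_{i-1,j+N}(M)$, so it preserves $Ni+j$. Each value of $Ni+j$ gives a finite--dimensional complex. Therefore
$$
\sum_{i,j}(-1)^i\dim HH_{i,j}(M)\,u^{Ni+j}=\sum_{i,j}(-1)^i\dim H'_{i,j}\,u^{Ni+j}.
$$
The left side is $\Ps(M)$ at $y=-u^N$, and the right side is a polynomial by Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tau}]
Given a word $b_{t_1}\cdots b_{t_r}$ and a colour $c$, let $\underline\alpha_c$ be the subsequence of $(\alpha_{t_1},\dots,\alpha_{t_r})$ formed by the roots of colour $c$. Define
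$$
\tau(b_{t_1}\cdots b_{t_r})=\prod_cP(\underline\alpha_c)\big|_{u=u_c,\ z=z_c}.
$$
By Lemma \ref{integral}, this gives a linear map from the free algebra on the $b_t$ to $\Z[\bu,\bz]$, which satisfies (iv).

We check that it respects (\ref{Hrel}). Lemma \ref{hecke} covers the quadratic relations and the braid relations within one colour. If $t$ and $t'$ have different colours, they are not conjugate, so the order $k$ of $tt'$ is even. The braid relation is then respected because $\tau$ is unchanged when adjacent letters of different colours are exchanged.

Properties (i) and (ii) follow from Lemma \ref{model}. Property (iii) follows from Lemma \ref{product}, since the roots of $\Rf_I$ and of $\Rf_J$ lie in the spans of disjoint parts of a basis of $\VV$.
\end{proof}

\subsection{}
We return to an arbitrary algebra of ties $\T$. Let $(z_s)$ be a parameter, and regard $\tau$ as a map to $\kk$ through $z_{c(s)}\mapsto z_s$. Let ${\rm pr}:\mathcal A\to\T\otimes\Hh$ be the coefficient of the identity of $W$. The \emph{relative trace} is
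$$
\varrho=({\rm id}\otimes\tau)\circ{\rm pr}\circ\Phi:\ \E(\T)\longrightarrow\T.
$$

\begin{theorem}\label{relative}
The relative trace has the following properties:
\begin{enumerate}
\item[(i)] $\varrho(1)=1$, and $\varrho(xXx')=x\,\varrho(X)\,x'$ for $x,x'\in\T$;
\item[(ii)] $\varrho(T_s)=z_sE_s$ and $\varrho(\E_I)\subseteq\T_I$;
\item[(iii)] $\varrho(XY)=\varrho(X)\varrho(Y)$ for $X\in\T\E_I$, $Y\in\T\E_J$ and $I\cap J=\emptyset$;
\item[(iv)] if $\mu:\T\to\kk$ is linear and $W$--invariant, then $\mu\circ\varrho$ is a trace.
\end{enumerate}
\end{theorem}

\begin{proof}
The formula for $\Phi(T_s)$ shows that
$$
\Phi(\E_I)\subseteq\sum_{w\in W_I}\T_I\Hh_I\,w,\qquad \Phi(\T\E_I)\subseteq\sum_{w\in W_I}\T\Hh_I\,w.
$$
Claims (i) and (ii) follow from this and from the definitions.

In (iii), a product $ww'$ with $w\in W_I$ and $w'\in W_J$ is trivial only if $w=w'=1$. Hence ${\rm pr}\,\Phi(XY)={\rm pr}\,\Phi(X)\cdot{\rm pr}\,\Phi(Y)$, and Theorem \ref{tau}(iii) applies.

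For (iv), Theorem \ref{tau}(ii) shows that $\nu=\mu\otimes\tau$ is a $W$--invariant trace on $\T\otimes\Hh$. Take $a,a'\in\T\otimes\Hh$ and $w,w'\in W$. If $ww'\ne1$, then $\nu\circ{\rm pr}$ vanishes on both $(aw)(a'w')$ and $(a'w')(aw)$. If $w'=w^{-1}$, its two values are
$$
\nu(a\,w(a'))=\nu(w^{-1}(a)\,a')\qquad\text{and}\qquad\nu(a'\,w^{-1}(a)),
$$
which are equal. So $\nu\circ{\rm pr}$ is a trace on $\mathcal A$.
\end{proof}

By (i), the map $\T\to\E(\T)$ is injective, and we identify $\T$ with its image.

\subsection{}
We call \emph{Markov form} a $W$--invariant linear map $\mu:\T\to\kk$ such that
$$
\mu(1)=1,\qquad \mu(xE_s)=\B_s\,\mu(x)\quad(s\in S,\ x\in\T_{S\setminus s}).
$$
This notion involves neither the braid generators nor the parameters $u_s$ and $\A_s$.

\begin{theorem}\label{criterion}
Suppose that $\A_s=z_s\B_s$ for a parameter $(z_s)$, as happens when the $\B_s$ are invertible. A linear form $\mu$ on $\T$ extends to a Markov trace on $\E(\T)$ if and only if it is a Markov form. In that case $\mu\circ\varrho$ is such an extension.
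\end{theorem}

\begin{proof}
Let $\mu$ be a Markov form. By Theorem \ref{relative}, $\mu\circ\varrho$ is a trace extending $\mu$. For $X\in\E_{S\setminus s}$, the same theorem gives $\varrho(X)\in\T_{S\setminus s}$ and
$$
\varrho(XE_s)=\varrho(X)E_s,\qquad \varrho(XT_s)=\varrho(XE_sT_s)=z_s\,\varrho(X)E_s.
$$
Applying $\mu$, we get rules (iii) and (iv) of Definition \ref{defmarkov}.

Conversely, let $\rho$ be a Markov trace. We only have to check that $\rho(s(x))=\rho(x)$ for $x\in\T$ and $s\in S$. The element $Y=(1-E_s)T_s$ satisfies $Y^2=1-E_s$ and $YxY=s(x)(1-E_s)$. Hence $\rho(s(x)(1-E_s))=\rho(x(1-E_s))$. Since $s(x)E_s=xE_s$, we are done.
\end{proof}

For Marin's algebra no hypothesis is needed. This is our main theorem.

\begin{theorem}\label{main}
Let $(W,S)$ be any Coxeter system, let $\kk$ be any commutative ring, and let $(u_s)$, $(\A_s)$, $(\B_s)$ be any parameters in $\kk$. Then $\E_W$ has a Markov trace $\rho$ such that
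\begin{equation}\label{factor}
\rho(XY)=\rho(X)\rho(Y)\qquad(X\in\E_I,\ Y\in\E_J,\ I\cap J=\emptyset).
\end{equation}
For a fixed colouring, the value of $\rho$ on a word in the $T_s$ and $E_t$ is a polynomial in the parameters, with integer coefficients which do not depend on $\kk$.
\end{theorem}

\begin{proof}
Let $\Lambda_0=\Z[u_c,\A_c,\B_c]$ be the polynomial ring with three indeterminates for each colour, and let $\Lambda$ be obtained from it by inverting the $\B_c$. We first work over $\Lambda$, with $z_c=\A_c/\B_c$. Define
\begin{equation}\label{mu}
\mu(E_G)=\prod_c\B_c^{\,\rk_c(G)}.
\end{equation}
This form is $W$--invariant, and $\mu(E_s)=\B_s$. By (\ref{rank}), $\mu(xx')=\mu(x)\mu(x')$ for $x\in\T_I$, $x'\in\T_J$ and $I\cap J=\emptyset$. In particular $\mu$ is a Markov form. So $\rho=\mu\circ\varrho$ is a Markov trace by Theorem \ref{criterion}, and it satisfies (\ref{factor}) by Theorem \ref{relative}(ii) and (iii).

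Next we show that no denominators occur. Consider in $\mathcal A$ the elements
$$
E_G\,b_{t_1}\cdots b_{t_r}\,w\qquad\text{with } t_1,\dots,t_r\in G\cap\Rf,\ w\in W.
$$
They form a set closed under multiplication. Their integral span contains every $E_t$, and also $\Phi(T_s)=E_sb_s-E_s+s-E_ss$. Therefore the value of $\rho$ on a word in the generators is an integral combination of terms
$$
\Big(\prod_c\B_c^{\,\rk_c(G)}\Big)\ \tau(b_{t_1}\cdots b_{t_r})\big|_{z_c=\A_c/\B_c},\qquad t_1,\dots,t_r\in G.
$$
By Theorem \ref{tau}(iv), each term lies in $\Lambda_0$.

Thus $\rho$ defines a Markov trace satisfying (\ref{factor}) on the algebra $\E_W$ over $\Lambda_0$. By its presentation, the algebra over $\kk$ is obtained from this one by extension of scalars along $\Lambda_0\to\kk$. All the required identities are preserved by that extension.
\end{proof}

\begin{remark}
Expanding $\Phi$ gives a formula for the trace. Fix a word $s_1\cdots s_k$. For $D\subseteq\{1,\dots,k\}$, let $w_j$ be the ordered product of the $s_i$ with $i<j$ and $i\notin D$, and put $t_j=w_js_jw_j^{-1}$. Then
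$$
\rho(T_{s_1}\cdots T_{s_k})=\sum_{D\,:\,w_{k+1}=1}\tau\Big(\prod_{j\in D}h_{t_j}\Big)\ \mu\Big(\prod_{j\in D}E_{t_j}\prod_{j\notin D}(1-E_{t_j})\Big).
$$
For instance, $\rho(T_s^2)=(1-\B_s)+\B_s(u_s+(u_s-1)z_s)=1+(u_s-1)(\A_s+\B_s)$.
\end{remark}

\subsection{}
We say that $(W,S)$ is \emph{of type $A$} if every finite connected subset of its Coxeter graph is of type $A_n$ for some $n$.

\begin{theorem}\label{unique}
Suppose that the $u_s$ and the $\B_s$ are invertible. Then $\E_W$ has only one Markov trace with the given parameters if and only if $(W,S)$ is of type $A$.
\end{theorem}

\begin{proof}
Suppose first that $(W,S)$ is of type $A$. The argument is the usual one, cf. \cite[Corollary 1]{AJ}. Let $I\subseteq S$ be finite and nonempty. Identify an irreducible factor of $W_I$ with $S_n$, and put $s=(n-1,n)$ and $I'=I\setminus s$. We claim that
$$
\E_I=\sum_F\E_{I'}\,F\,\E_{I'},\qquad F\in\{1,E_s,T_s,E_sT_s\}.
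$$
The algebra $\E_I$ is spanned by the $E_GT_w$, and each $T_w$ lies in $\E_{I'}$ or has the form $T_{w'}T_sT_{w''}$ with $w',w''\in W_{I'}$. So it is enough to treat $E_G$ and $E_GT_s$. Now $E_G$ is $E_{G'}$ or $E_{G'}E_{(i,n)}$ with $G'\subseteq W_{I'}$. Moreover, $E_{(i,n)}=T_vE_sT_v^{-1}$ for some $v\in W_{I'}$, and $E_{(i,n)}T_s=T_sE_{(i,n-1)}$ for $i<n-1$. This proves the claim. By Definition \ref{defmarkov}, a Markov trace is then determined on $\E_I$ by its values on $\E_{I'}$. Uniqueness follows by induction on $|I|$.

Suppose now that $(W,S)$ is not of type $A$, and let $\rho$ be the trace of Theorem \ref{main}. We distinguish two cases.

\smallbreak
\noindent{\bf Case I:} some connected component of the graph is $\{s,s'\}$ with $4\le m(s,s')<\infty$.

Write $W=W_1\times W_2$ with $W_1=\langle s,s'\rangle$. There is a homomorphism $\E_W\to\kk[W_1]\otimes\E_{W_2}$ which sends $T_s,T_{s'}$ to $s,s'$, sends $E_G$ to $0$ if $G\not\subseteq W_2$, and preserves the generators of $\E_{W_2}$. Let $f$ be the characteristic function of the conjugacy class of $(ss')^2$ in $W_1$. Let $\rho_2$ be a Markov trace on $\E_{W_2}$, and let $\delta$ be the pull--back of $f\otimes\rho_2$.

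Then $\delta$ is a nonzero trace with $\delta(1)=0$. It satisfies rules (iii) and (iv) at the generators of $W_2$, because $\rho_2$ does. At $s$ and $s'$ all the terms of these rules are zero, because $f$ vanishes on $1,s,s',ss',s's$. So $\rho+\delta$ is a second Markov trace.

\smallbreak
\noindent{\bf Case II:} there is no such component.

Let $\mathcal O$ be the ring of algebraic integers and let $\mathfrak p$ be a maximal ideal containing $2$. Denote by $\beta_t$ the roots of Subsection \ref{colours} for the colouring with one colour. They are the usual roots of $W$, and their coordinates lie in $\mathcal O$. For a reflection subgroup $G$, let $n(G)$ be the dimension of the span of the $\beta_t$ with $t\in G\cap\Rf$. Let $\bar n(G)$ be the dimension of the span of their reductions modulo $\mathfrak p$.

Both numbers are invariant under conjugation. By Dyer's result, both can be computed from any generating set of reflections. In particular both increase by one when $G\subseteq W_{S\setminus s}$ is replaced by $\langle G,s\rangle$. With $\mu$ as in (\ref{mu}), it follows that
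$$
\mu'(E_G)=\begin{cases}\mu(E_G)&\text{if } n(G)=\bar n(G),\\ 0&\text{otherwise}\end{cases}
$$
is a Markov form. By Theorem \ref{criterion} it extends to a Markov trace. Since every $\mu(E_G)$ is invertible, it only remains to find $G$ with $n(G)\neq\bar n(G)$.

Take a finite connected subset of $S$ which is not of type $A$. If it generates a finite dihedral group, it is not a component, and we enlarge it by an adjacent vertex. By the classification of finite Coxeter groups, we obtain a finite $I\subseteq S$ such that $W_I$ is infinite or of type $B_2$, $D_4$ or $H_3$.

If $W_I$ is infinite, then so is $\Rf_I$. The reduced coordinates of its roots lie in one finite field. Hence two distinct reflections $t,t'\in\Rf_I$ have congruent roots, and we take $G=\langle t,t'\rangle$.

In the other three cases consider the root
$$
\beta_1+\sqrt2\,\beta_2\ \ (B_2),\qquad \beta_1+2\beta_2+\beta_3+\beta_4\ \ (D_4),\qquad \phi^2\beta_1+2\phi\,\beta_2+\phi\,\beta_3\ \ (H_3).
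$$
Here the $\beta_i$ are the simple roots, the vertex $2$ is the central one in $D_4$ and $H_3$, the edge $\{1,2\}$ of $H_3$ has label $5$, and $\phi=2\cos(\pi/5)$. In each case the coefficient of $\beta_2$ is a nonzero element of $\mathfrak p$. Let $G$ be generated by the reflection along this root and by the simple reflections of $I$ other than the second. Then $n(G)=|I|$ and $\bar n(G)=|I|-1$.
\end{proof}

\section{Applications to invariants}\label{applications}

\subsection{}
We follow Jones' recipe \cite{Jo}, with the normalization of \cite[Section 5]{AJ}. Take one colour and indeterminates $u,\A,\B$. Put
$$
\mathsf L=\frac{\A+(1-u)\B}{u\A},\qquad \kk=\mathbb Q(u,\A,\B)(\sqrt{\mathsf L}).
$$
For a finite $I\subseteq S$, let ${\rm Br}_I$ be the Artin group with generators $\sigma_s$ ($s\in I$). Let $e$ be the sum of the exponents, and let $\pi:{\rm Br}_I\to\E_I$ send $\sigma_s$ to $T_s$. With $\rho$ as in Theorem \ref{main}, define
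$$
\bar\Delta(I,\omega)=(\A\sqrt{\mathsf L})^{-|I|}\,(\sqrt{\mathsf L})^{e(\omega)}\,\rho(\pi(\omega))\qquad(\omega\in{\rm Br}_I).
$$

\begin{corollary}
For every Coxeter system, $\bar\Delta(I,\omega)$ depends only on the conjugacy class of $\omega$ in ${\rm Br}_I$. For $s\notin I$, and for $\omega'\in{\rm Br}_J$ with $I\cap J=\emptyset$, we have
$$
\bar\Delta(I\cup\{s\},\omega\sigma_s^{\pm1})=\bar\Delta(I,\omega),\qquad
\bar\Delta(I\cup J,\omega\omega')=\bar\Delta(I,\omega)\,\bar\Delta(J,\omega').
$$
\end{corollary}

\begin{proof}
Invariance under conjugation holds because $\rho$ is a trace, and the second formula follows from (\ref{factor}). From $T_s^{-1}=T_s+(u^{-1}-1)E_s(1+T_s)$ we get $\rho(T_s^{-1})=\mathsf L\A$. Hence $\bar\Delta(\{s\},\sigma_s^{\pm1})=1$, and the first formula is a case of the second.
\end{proof}

\subsection{Comparisons}
For the symmetric groups over $\C(u)$, the trace $\rho$ is that of \cite[Theorem 3]{AJ}. Indeed, the induction in the proof of Theorem \ref{unique} only needs the rules at the last generator. So $\bar\Delta$ is the link invariant of Aicardi and Juyumaya. For the tower of type $B$, it is an invariant of oriented links in the solid torus, by the Markov theorem recalled in \cite[Section 5]{GL}.

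For $\T=\kk$ and $E_t=1$, Theorem \ref{relative} gives a Markov trace on the Hecke algebra of any Coxeter system, over any commutative ring and with any parameters. For finite $W$ and one colour, Lemma \ref{model} with $V=\VV$ identifies it with the trace of \cite{La}. For Weyl groups it is therefore Gomi's trace, by \cite{WW}.

With one colour, $\rho$ vanishes on the ideal generated by the $E_G-E_{G'}$ such that the roots of $G$ and $G'$ have the same span. This follows from $\rho(XE_GY)=\mu(E_G\,\varrho(YX))$ over $\Lambda$, and then by specialization. For finite $W$, the trace thus passes to the parabolic quotient $\mathcal C_W^p$ of \cite{Ma}.

Finally, Theorem \ref{criterion} applies to algebras of Yokonuma--Hecke type. Let $W$ be a Weyl group with coroot lattice $Q$, and let $d\ge1$ be invertible in $\kk$. Let $\T$ be the group algebra of $Q/dQ$, and let $E_t$ be the average of the subgroup generated by the coroot of $t$. This is an algebra of ties. The simple coroots form a basis of $Q$, so the coefficient of the identity is a Markov form with $\B_s=1/d$. Hence $\E(\T)$ has a Markov trace for all $(u_s)$ and $(\A_s)$.

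\section{Side comments}\label{comments}

\subsection{}
The hypothesis $\A_s=z_s\B_s$ cannot be dropped from Theorem \ref{criterion}. For $\T=\kk$ and $E_t=0$ there is a Markov form with $\B_s=0$, but a Markov trace must have $\A_s=\rho(E_sT_s)=0$. Theorem \ref{main} avoids this obstruction because the bound in Theorem \ref{tau}(iv) matches the exponent in (\ref{mu}).

\subsection{}
Outside type $A$ we have not listed all the Markov traces. For invertible $\B_s$, Theorem \ref{criterion} describes their restrictions to the ties. The restriction need not determine the trace, as Case I of Theorem \ref{unique} shows. For Hecke algebras of type $B$, such freedom was already found in \cite{GL}.

\end{document}
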